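\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\out}{\operatorname{out}}

\title{Almost minimum supports of functions on the Hamming graphs with spectral constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U_{[i,j]}(n,q)$ be the sum of the eigenspaces of the Hamming graph $H(n,q)$ with numbers $i,\ldots,j$, and let $M$ be the minimum size of the support of a nonzero function in this space. We prove that for $q\ge3$ every nonzero function in this space with fewer than $\frac54M$ nonzeros is a tensor product of indicators of faces, differences of two such indicators and small determinants. An analogous statement holds for $q=2$. There is one exception: for $q=4$ and $j<n<i+j$ we obtain the constant $\frac{19}{18}$ instead of $\frac54$. The constant $\frac54$ cannot be increased for any $q$. As a consequence, we find the second smallest size of the support for all $n,i,j$ and all $q\ge5$.
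\end{abstract}

\section{Introduction}

Differences of perfect codes, of orthogonal arrays and of equitable partitions are functions on a Hamming graph with restricted spectrum. This motivates the study of such functions with small support; see the survey \cite{SV}. The minimum size $M$ of the support in $U_{[i,j]}(n,q)$ was found by Valyuzhenich and Vorob'ev \cite{VV} for $q\ge4$ and for $q=3$, $i+j\le n$, and by Valyuzhenich \cite{V21} in the other cases. The functions with exactly $M$ nonzeros were described in \cite{VV} for $i+j\le n$, $q\ge3$ and for $i=j$, $q\ge5$, and in \cite{V24} for $q=2$.

For several related objects the sizes above the minimum are also understood. The classical example is the theorem of Kasami and Tokura \cite{KT} on Reed--Muller codes. Gaps in the sizes of trades and Latin bitrades were studied in \cite{GKKK,K,KP}, and the second largest intersection of a real subspace with the hypercube was found in \cite{MW}.

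Here we obtain a result of this kind for arbitrary real functions from $U_{[i,j]}(n,q)$. We describe all functions with fewer than $\frac54M$ nonzeros (Theorem~\ref{main}) and show that $\frac54$ is the best possible constant. Only for $q=4$, $j<n<i+j$ do we fall short of it and prove the description below $\frac{19}{18}M$. For $q\ge5$ we deduce the second smallest size of the support (Theorem~\ref{second}). We use the lower bounds of \cite{VV,V21} and the induction on slices from \cite{VV}. The new difficulty is that usually only one of the functions obtained from the slices is small enough for the induction hypothesis, and the others have to be recovered from it.

Section 2 contains definitions and known bounds. In Section 3 we construct functions with small support and state the main theorem. Section 4 contains auxiliary lemmas. In Section 5 we treat uniform functions, and in Sections 6, 7 and 8 the cases $q\ge5$, $q=3$ and $q=4$. In Section 9 we find the second smallest support. Section 10 gives examples showing sharpness.

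\section{Basic definitions}

Let $\Sigma=\{0,\ldots,q-1\}$ and $t=q-1$. Unless stated otherwise, $q\ge3$. The graph $H(n,q)$ has vertex set $\Sigma^n$, two words being adjacent if they differ in one position. Its eigenspace $U_l(n,q)$ with eigenvalue $nt-ql$ is spanned by the tensor products of $l$ zero-sum functions and $n-l$ constant functions on $\Sigma$. The projection of $f$ to $U_l(n,q)$ is its \emph{component of level} $l$. For integers $a,b$ put
$$C(a,b)=\bigoplus_{a\le l\le n-b}U_l(n,q),$$
where $n$ is the number of variables of the function in question. Thus $U_{[i,j]}(n,q)=C(i,n-j)$. For $f\ne0$ let $a(f)$ and $b(f)$ be the largest $a$ and $b$ with $f\in C(a,b)$. The support of $f$ is $S(f)$, and $|f|=|S(f)|$.

The tensor product of functions on disjoint sets of coordinates is written $g\cdot h$, and we say that $g$ \emph{divides} it. Under this product $a(\cdot)$ and $b(\cdot)$ are additive and $|\cdot|$ is multiplicative. A function is \emph{decomposable} if it is a product of two functions, each having at least one variable. Two functions are \emph{equivalent} if they differ by a nonzero constant factor, a permutation of the coordinates and permutations of the symbols in each coordinate.

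A \emph{face} is a word $F$ over $\Sigma\cup\{*\}$, identified with the set obtained by replacing the stars with arbitrary symbols. Its dimension is the number of stars, and its indicator is $1_F$. We have $f\in C(a,0)$ if and only if $f$ sums to zero over every face with fewer than $a$ fixed coordinates.

The restrictions $f|_{x_r=k}$ are the \emph{slices} of $f$ in the coordinate $r$. Restrictions obtained by fixing several coordinates are \emph{cells}. We say that $f$ \emph{uses} the symbol $k$ in the coordinate $r$ if $f|_{x_r=k}\ne0$. A coordinate is \emph{uniform} if at least $q-1$ of its slices coincide, and $f$ is uniform if all its coordinates are. For $q\ge4$ a nonuniform coordinate has two disjoint pairs of unequal slices.

Put $\out(g,u)=|S(g)\setminus S(u)|$ and
$$e(g,u)=|g|+|u-g|-|u|=2\out(g,u)+\#\{x\in S(u): g(x)\notin\{0,u(x)\}\}.$$

Define $\mu_1(a,b)=(2t/q)^aq^b$ and
$$\mu_2(a,b)=2^at^b\quad(q\ge4);\qquad \mu_2(a,b)=(\tfrac32)^a(\tfrac83)^b,\quad\mu_3(a,b)=2^a(\tfrac32)^b\quad(q=3).$$
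Let $M(a,b)$ be the largest of these numbers. It equals $\mu_1$ for $a\le b$, $\mu_3$ for $q=3$ and $a\ge2b$, and $\mu_2$ otherwise. For $q=2$ put $M(a,b)=2^{\max(a,b)}$.

\begin{theorem}[\cite{VV}, Theorems 1--3; \cite{V21}, Theorems 3--6]\label{known}
Let $a,b\ge0$ and $a+b\le n$. For $q\ge2$ the minimum of $|f|$ over nonzero $f\in C(a,b)$ is $M(a,b)$. If $q\ge3$, $a\ge b$ and such an $f$ is uniform, then $|f|\ge(2t)^bq^{a-b}$.
\end{theorem}

By monotonicity, $|f|\ge\mu_k(a,b)$ for nonzero $f\in C(a,b)$ also when $a$ or $b$ is negative. We use these bounds without further reference.

\section{Constructions of functions with small support}

Let $\delta_k$ be the indicator of $k\in\Sigma$. We have $a(\delta_k)=b(\delta_k)=0$.

A \emph{difference} is a function $d=1_F-1_{F'}$, where the words $F,F'$ have the same dimension $k$ and differ in every position. Then $a(d)=1$ and $b(d)=k$. If the faces are disjoint, $|d|=2q^k$. Otherwise they have length $2k$ and one common point, and $|d|=2(q^k-1)$. A difference with $k=0$ is a \emph{dipole}.

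For $1\le k\le q$, the \emph{determinant} $\Delta_k(x_1,\ldots,x_k)$ is the determinant of the matrix with rows $(1,\delta_0(x_r),\ldots,\delta_{k-2}(x_r))$. It does not change when each $\delta_l$ is replaced by $\delta_l-1/q$. Hence
$$a(\Delta_k)=k-1,\qquad b(\Delta_k)=1,\qquad |\Delta_k|=k!\,(q-k+1).$$
Here $\Delta_1\equiv1$, and the difference $\Delta_2$ is equivalent to the function $a_1$ of \cite{VV}. For $q=4$ and $q=3$, functions equivalent to $\Delta_3$ appear in Remarks 2 and 3 of \cite{VV}. The function $\Delta_q$ is, up to sign, the sign of a permutation, which was used to construct bitrades in \cite{MS}. Expansion along a row gives the following fact.
\begin{itemize}
\item[(P)] Let $H$ be the restriction of $\Delta_2$ to one positive and one negative point. Some function equivalent to $\Delta_3$ has $q-2$ slices equal to $H$, one slice equal to $H-\Delta_2$, and one more slice of size $2(q-2)$.
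\end{itemize}

The \emph{elementary} functions are the $\delta_k$, $\Delta_1$, the differences, $\Delta_3$ if $q\le6$, and $\Delta_4$ if $q=4$. A function is \emph{standard} if it is equivalent to a tensor product of elementary functions.

\begin{theorem}\label{main}
Let $f\in U_{[i,j]}(n,q)$ and $0<|f|<\rho\,M(i,n-j)$, where $\rho=\frac{19}{18}$ if $q=4$ and $j<n<i+j$, and $\rho=\frac54$ in all other cases.
\begin{enumerate}
\item If $q\ge3$, then $f$ is standard, $a(f)=i$ and $b(f)=n-j$.
\item If $q=2$, then $f$ or $(-1)^{x_1+\dots+x_n}f$ is equivalent to a product of dipoles and functions $\delta_k$, and $|f|=M(i,n-j)$.
\end{enumerate}
\end{theorem}

Increasing $a$ or $b$ by one multiplies each $\mu_k$ by at least $\frac43$. This gives the assertion about $a(f)$ and $b(f)$. Call $f\neq0$ \emph{small} if $|f|<\frac54M(a(f),b(f))$. The rest of Theorem~\ref{main} follows from Theorems~\ref{uni}--\ref{four} and Corollary~\ref{bzero} below.

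For $\mu\in\{\mu_1,\mu_2,\mu_3\}$, the \emph{$\mu$-ratio} of $f$ is $|f|/\mu(a(f),b(f))$. It is multiplicative and at least $1$. Hence a divisor of a small function is small, and the same holds with $\frac{19}{18}$ in place of $\frac54$. All ratios of $\delta_k$ equal $1$, as does the $\mu_2$-ratio of $\Delta_4$ for $q=4$. The other ratios that we need are as follows.

\begin{center}
\begin{tabular}{l|ccccc}
 &$\Delta_1$&dipole&$\Delta_2$&other differences&$\Delta_3$\\ \hline
$\mu_1$, $q\ge3$&$1$&$q/t$&$1$&$\ge(q+1)/q$&$3q(q-2)/(2t^2)$\\
$\mu_2$, $q\ge4$&$q/t$&$1$&$1$&$\ge q/t$&$3(q-2)/(2t)$\\
$\mu_2$, $q=3$&$9/8$&$4/3$&$1$&$\ge3/2$&$1$\\
$\mu_3$, $q=3$&$2$&$1$&$4/3$&$\ge2$&$1$
\end{tabular}
\end{center}

\section{Reduction lemmas}

\begin{lemma}[\cite{VV}, Lemma 4]\label{red}
Let $f\in C(a,b)$ and fix a coordinate. The slices of $f$ lie in $C(a-1,b-1)$, their pairwise differences lie in $C(a-1,b)$, and their sum lies in $C(a,b-1)$.
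\end{lemma}

In particular, if one slice is zero, then all slices lie in $C(a-1,b)$ and their sum lies in $C(a,b)$. The memberships of slices and cells stated below follow by repeated use of this lemma.

\begin{lemma}\label{box}
Let $g\in C(a,b)$, $\mu\in\{\mu_1,\mu_2\}$, and let $X_1,\ldots,X_k$ be proper subsets of $\Sigma$. If $g$ does not vanish on $X_1\times\dots\times X_k\times\Sigma^{n-k}$, then it has at least $\mu(a,b)\prod_r\frac{|X_r|}{2t}$ nonzeros there.
\end{lemma}
\begin{proof}
Use induction on $k$. Restrict the slices with $x_1\in X_1$ to the rest of the box. If they all coincide, use $\mu(a-1,b-1)=\mu(a,b)/(2t)$ for each of them. Otherwise use $\mu(a-1,b)\ge\mu(a,b)/2$ for the difference of two of them.
\end{proof}

\begin{lemma}\label{azero}
If $0\ne f\in C(0,b)$ is not a multiple of the indicator of a face of dimension $b$, then $|f|\ge2tq^{b-1}$.
\end{lemma}
\begin{proof}
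This is clear for $b=0$. Let $b\ge1$. Two unequal slices have at least $q^b$ nonzeros together. So a nonuniform coordinate gives $|f|\ge2q^b$ for $q\ge4$ and $|f|\ge\frac32q^b$ for $q=3$. A coordinate with slices $g,\ldots,g,g-u$, where $g,u\ne0$, gives $|f|\ge(q-2)|g|+|u|\ge2tq^{b-1}$. In the remaining case $f$ is a multiple of the indicator of a face, and $|f|\ge q^{b+1}$.
\end{proof}

\begin{lemma}\label{half}
Let $u,w$ be standard functions on $\Sigma^n$ without factors $\Delta_3,\Delta_4$, with $a(u)=a-1$, $a(w)=a$ and $b(u)=b(w)$. Assume that either $q\ge5$, or all faces in their factors are words over $\{0,*\}$ and, if $q=3$, all their differences are $\pm\Delta_2$. If $e(u,w)<|u|/2$, then $w=(1_F-1_{F'})\cdot p$ and $u=1_F\cdot p$ for a difference $1_F-1_{F'}$ and a standard $p$.
\end{lemma}
\begin{proof}
Expand the products:
$$u=c\sum_{\varepsilon\in\mathbb F_2^{a-1}}(-1)^{|\varepsilon|}1_{G_\varepsilon},\qquad w=c'\sum_{\eta\in\mathbb F_2^{a}}(-1)^{|\eta|}1_{H_\eta}.$$
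All these faces have the same dimension. The sets $G_\varepsilon^\circ=G_\varepsilon\cap S(u)$ have equal sizes and partition $S(u)$.

Suppose that $G=G_\varepsilon$ is not among the $H_\eta$. We claim that at most half of $G^\circ$ lies in $S(w)$. By comparing dimensions, we find a factor of $w$, with faces $F,F'$ (possibly only one), on whose coordinates $G$ has dimension at least $\dim F$ and differs from $F$ and $F'$. So $G\cap S(w)$ is covered by at most two hyperplanes $x_s=k$, where $s$ is a star of $G$. Such a hyperplane has density at most $1/t$ in $G^\circ$, since $q^{l-1}/(q^l-1)\le1/t$ for $l\geq 1$. For words over $\{0,*\}$ we have $k=0$, and the density is at most $1/q$. This proves the claim for $q\ge4$. For $q=3$, two hyperplanes are needed only for a factor $\Delta_2$. Then exactly one of two independent events of probability at most $\frac13$ must occur, which has probability at most $\frac49$.

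Each letter of $G_\varepsilon$ or $H_\eta$ depends on at most one bit. Therefore $R=\{(\varepsilon,\eta):G_\varepsilon=H_\eta\}$ is empty or an affine subspace, and both its projections are injective. If some $\varepsilon$ does not occur in $R$, then at least half do not, and the claim gives $e(u,w)\ge2\out(u,w)\ge|u|/2$. So $R$ is the graph of an injective affine map $\eta(\varepsilon)$.

The coefficients of $G_\varepsilon$ in $u$ and $w$ differ for none, half or all of the $\varepsilon$. When they differ, $w\ne u$ everywhere on $G^\circ_\varepsilon$. Hence they never differ. Each bit of $\eta(\varepsilon)$ is constant or is a bit of $\varepsilon$ plus a constant. If none were constant, some bit of $\varepsilon$ would be used exactly twice, and changing it would change the coefficient in $u$ but not in $w$. So the image of $\eta$ is a coordinate hyperplane, as required.
\end{proof}

Let $u=h_1\cdots h_b\cdot p$, where $b\ge1$, the $h_k$ are elementary determinants and $p$ is a multiple of a product of dipoles and functions $\delta_l$. Let $S^+(u)$ be the product of the supports of the factors, with the \emph{centre} $(0,0)$ added to the support of each $\Delta_2$.

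\begin{lemma}\label{inside}
\begin{enumerate}
\item If $g\in C(0,b)$ and $S(g)\subseteq S(u)$, then $h_1\cdots h_b$ divides $g$.
\item Let $g\in C(a(u),b-1)$. Assume either that $u$ has no factor $\Delta_1$, $S(g)\subseteq S^+(u)$ and $\out(g,u)<|u|/(2t)$, or that $u$ has no dipoles and $S(g)\subseteq S(u)$. Then $g=(\varphi_1+\dots+\varphi_b)u$ pointwise, where $\varphi_k$ is a function on $S(h_k)$ and $\varphi_kh_k\in C(a(h_k),0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each factor $h$ let $V_h$ be the space of functions supported on $S(h)$, with the centre added in the first alternative of (2). We need two properties.

First, if $h\ne\Delta_1$, then $a(v)\le a(h)$ for all nonzero $v\in V_h$. Indeed, every point other than the centre is the only allowed point in some face with $a(h)$ fixed coordinates, and the value at the centre is then determined by the total sum.

Second, $V_h\cap C(0,1)$ is zero for a dipole or $\delta_l$, because $|h|<q$. For a determinant without the centre it is spanned by $h$. This is clear for $\Delta_1$. For $\Delta_k$ with $k\ge2$, a function from $C(0,1)$ has zero alternating sum over each box with two symbols per coordinate. For $x\in S(\Delta_k)$, the box $\{x_1,x_2\}^2\times\prod_{l>2}\{x_1,x_l\}$ contains only two points of $S(\Delta_k)$. Such pairs, and their images under permutations of the coordinates and of the symbols $\ge k-1$ in each coordinate, connect $S(\Delta_k)$. So one value determines the function. With the centre added, $V_h\cap C(0,1)$ is spanned by $\delta_0(x_1)$ and $\delta_0(x_2)$, and $V_h\cap C(1,1)$ is spanned by $h$.

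Choose a basis of $V_h$ adapted to both chains of subspaces $V_h\cap C(l,0)$ and $V_h\cap C(0,l)$. By the above we may assume that it contains $h$. The lowest components of the basis vectors are linearly independent, and so are the highest ones. The same is then true for tensor products of basis vectors. Hence, if $g\in C(a',b')$, every basis product occurring in $g$ lies in $C(a',b')$. This proves (1).

In (2), the two properties show that each such product is proportional to $u$ with at most one $h_k$ replaced by a function from $C(a(h_k),0)$. Thus $g=\sum_kg_k\cdot(u/h_k)$ with $g_k\in V_{h_k}\cap C(a(h_k),0)$. A nonzero value of some $g_k$ at the centre would give $\out(g,u)\ge|u|/(2t)$.
\end{proof}

The next lemma is an elementary relative of the Friedgut--Kalai--Naor theorem \cite{FKN}. We regard the $\varphi_k$ as independent random variables on $S(u)$ with the uniform distribution.

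\begin{lemma}\label{values}
In Lemma~\ref{inside}(2), assume that $\Delta_3$ occurs only if $q\le4$. Put $\varphi=\sum\varphi_k$, and suppose that $\pi=\Pr(\varphi\notin\{0,1\})=e(g,u)/|u|$ is less than $1/(2t)$.
\begin{enumerate}
\item A nonconstant $\varphi_k$ takes two values. Their probabilities are multiples of $1/q$ if $h_k=\Delta_1$ and of $1/t$ if $h_k=\Delta_2$. Otherwise $q=4$, $h_k=\Delta_3$, and after swapping the symbols $2,3$ in some coordinates, one level set consists of the six permutations of $(0,1,2)$.
\item If two of the $\varphi_k$ are nonconstant, then $\pi$ is at least the product of their smaller probabilities. Otherwise $\varphi$ takes only the values $0$ and $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write out the condition $\varphi_kh_k\in C(a(h_k),0)$. For $\Delta_2$, the sums of $\varphi_k$ over the $t$ positive and over the $t$ negative points are equal. For $\Delta_q$, the function $\varphi_k$ is invariant under transpositions, hence constant. For $\Delta_3$ with $q=4$, it has a common value $y_{rl}$ at the two points with $x_r=l\in\{2,3\}$, and $y_{r2}+y_{r3}$ does not depend on $r$.

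So every value of $\varphi_k$ has probability at least $1/(2t)$, and three values would give $\pi\ge1/(2t)$. The relations above now give (1). A sum of two independent nonconstant variables takes at least three values, which gives the bound in (2). If at most one $\varphi_k$ is nonconstant, each value of $\varphi$ has probability greater than $\pi$.
\end{proof}

In the proofs of Theorems~\ref{uni}--\ref{four}, $f$ is a counterexample with the least number of variables, $a=a(f)$, $b=b(f)$ and $M=M(a,b)$. It is indecomposable, and $a\ge1$ by Lemma~\ref{azero}.

\section{Uniform functions}

\begin{theorem}\label{uni}
For $q\ge3$, every small uniform function is standard.
\end{theorem}
\begin{proof}
If $a>b$, Theorem~\ref{known} gives $|f|\ge\frac32\,2^at^b\ge\frac32M$. So $1\le a\le b$. Put $m=M(a-1,b-1)$. Then $M=2tm$ and $M(a-1,b)=qm$.

After renaming symbols, $f$ is a unique linear combination of indicators of words over $\{0,*\}$. Both letters occur in each position, since $f$ is indecomposable. Splitting the words by their letter in position $r$ gives $f=f^{r,0}+f^{r,*}$, with both parts in $C(a-1,b)$. Moreover,
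$$|f|\ge|f^{r,0}|+\tfrac{q-2}{q}|f^{r,*}|,\qquad M=\bigl(1+\tfrac{q-2}q\bigr)qm.$$
Hence one part $Q_r=f^{r,\ell_r}$ has $|Q_r|<\frac54qm$. It is small and decomposable, so it is standard. Its factors are $\delta_0$, $\Delta_1$ and differences of words over $\{0,*\}$. It consists of $2^{a-1}$ words, each with $b$ stars.

\begin{lemma}\label{pair}
There are $r\ne s$ such that all words of $Q_r$ have the letter opposite to $\ell_r$ in position $s$.
\end{lemma}
\begin{proof}
Suppose not. Each word of a difference over $\{0,*\}$ has equally many zeros and stars. So $\ell_r=0$ implies $n-b>b$, and $\ell_r=*$ implies $n-b<b$. Thus all $\ell_r$ equal the same letter $\ell$. Let $\bar\ell$ be the other letter.

Fix $r$. The words of $Q_r$ contain $\bar\ell$, so $Q_r$ has a difference factor on some set $A$ of positions. Take $s\in A$, and let $R$ be the half of $Q_r$ with $\ell$ in position $s$. It is also the part of $Q_s$ with $\ell$ in position $r$. So $Q_s$ has a difference factor on a set $B\ni r$. Choose $y\in B$ where the words of $R$ have $\bar\ell$. By our assumption $y\in A$. Then the $2^{a-1}$ words of $Q_r-R$ and $Q_s-R$ have $\ell$ in position $y$, and hence $Q_y=Q_r+Q_s-2R$. Therefore $R\in C(a-1,b)$. But $0<|R|<qm$: indeed, $|R|\le\frac{q}{2t}|Q_r|\le\frac34|Q_r|$.
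\end{proof}

Write $z_r=\delta_0(x_r)$. By Lemma~\ref{pair}, one of the patterns $00$ and $**$ never occurs in positions $r,s$. So
$$f=g+z_rp+z_sp'+z_rz_sh,$$
where $g,p,p',h$ are functions of the other variables, $g=0$ or $h=0$, and $p,p'\ne0$. Each of the four terms lies in $C(a-1,b)$, being zero, one of the parts $f^{r,\cdot},f^{s,\cdot}$, or a difference of two of them. Hence $p,p'\in C(a-1,b-1)$, $h\in C(a-1,b)$ and $g\in C(a-1,b-2)$.

\textbf{Case $h\ne0$.} Here
$$|f|=t|p|+t|p'|+|p+p'+h|\ge(t-1)(|p|+|p'|)+|h|\ge(3t-1)m\ge\tfrac54M.$$

\textbf{Case $g\ne0$.} Here
$$|f|=t^2|g|+t|g+p|+t|g+p'|+|g+p+p'|\ge t(t-2)|g|+t|p|+t|p'|+|p+p'|.$$
The inequality holds pointwise, because $g+p$, $g+p'$ and $g+p+p'$ cannot all vanish where $g\ne0$. If $p+p'\ne0$, then $|g|\ge m/q$ gives
$$|f|\ge\bigl(t(t-2)/q+2t+1\bigr)m\ge\tfrac52tm,$$
the last step being equivalent to $(t-1)(t-2)\ge0$. If $p+p'=0$, then $f-(z_r-z_s)p\in C(a,b)$, so $q^2|g|\ge M$. Using $|g+p|+|g-p|\ge2|p|-|g|$, we get $|f|\ge2t|p|+(t^2-t+1)|g|\ge\frac54M$.

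\textbf{Case $g=h=0$.} By symmetry we may assume that $Q_r=z_rp$, so $p$ is standard. Put $w=p+p'$. Summation over $x_r,x_s$ shows that $w\in C(a,b-1)$. If $w=0$, then $f$ is standard. Otherwise $q|w|\ge M$ and
$$|f|=q|w|+t\,e(p,w).$$
So $w$ is small, hence standard, and $e(p,w)<m/2\le|p|/2$. The $\mu_1$-ratios of $p$ and $w$ are below $\frac54$, so for $q=3$ all their differences are $\pm\Delta_2$. Lemma~\ref{half} gives $f=(z_r1_F-z_s1_{F'})\cdot p_0$ with $p_0$ standard. Thus $f$ is standard.
\end{proof}

\section{Case $q\ge5$}

\begin{theorem}\label{five}
For $q\ge5$, every small function is standard.
\end{theorem}
\begin{proof}
By Theorem~\ref{uni}, $f$ is not uniform. Two unequal slices have together at least $D=M(a-1,b)\ge M/2$ nonzeros.

\begin{lemma}\label{zeroslice}
Every nonuniform coordinate of $f$ has a zero slice.
\end{lemma}
\begin{proof}
If $b=0$, each nonzero slice has size at least $M/2$, and we are done. Let $b\ge1$ and $m=M(a-1,b-1)=M/(2t)$.

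Suppose that no slice is repeated $q-2$ times. For $q\ge6$ there are three disjoint pairs of unequal slices. For $q=5$ the slices can be placed on a cycle with unequal neighbours. In both cases $|f|\ge\frac52D\ge\frac54M$.

So, if the lemma fails, the slices are $g,\ldots,g,g-u,g-v$ with $g,u,v\ne0$. We may assume that $|g-u|\le|g-v|$. Then
\begin{equation}\label{three}
\tfrac52tm>|f|\ge(q-4)|g|+2\bigl(|u|+e(g,u)\bigr).
\end{equation}
Here $|g|\ge m$ and $|u|\ge tm$, and $|u|\ge qm$ if $a\le b$. It follows that $q\in\{5,6\}$ and $a>b$. Moreover, $|u|+e(g,u)$ is less than $\frac92m$ for $q=5$ and less than $\frac{21}4m$ for $q=6$. So $u$ is standard. By the table, its only factors are $\delta_k$, dipoles and $\Delta_2$. Thus $|u|=tm$, $e(g,u)<m/2$ and $\out(g,u)<m/4$.

By Lemma~\ref{box}, $g$ vanishes when both coordinates of a factor $\Delta_2$ are nonzero. By the same lemma, in the coordinates of the other factors $g$ uses only the symbols used by $u$. For two coordinates of a dipole, the cells of $g$ therefore lie in $C(a-3,b-1)$, and nonzero cells have size at least $m/4$. Hence $S(g)\subseteq S^+(u)$, and Lemmas~\ref{inside} and~\ref{values} apply.

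If two of the $\varphi_k$ are nonconstant, then $\pi\ge1/t^2$, and each value of $\varphi$ has probability at most $1-2(t-1)/t^2$. So $e(g,u)\ge m/t$ and $|g|\ge2(t-1)m/t$, which contradicts (\ref{three}). Hence $\varphi$ is $\{0,1\}$-valued and $|g|$ is a multiple of $m$. By (\ref{three}), $|g|=m$.

By (P), some standard $P\in C(a,b)$ agrees with $f$ outside the last slice, and its last slice has size $(q-2)m$. The other slices have total size $2(q-2)m$. Therefore $|f-P|\le|f|-(q-2)m<M$. So $f=P$, a contradiction.
\end{proof}

Take a nonuniform coordinate $r$. Its slices lie in $C(a-1,b)$, so exactly two of them are nonzero. Let them be $u$ for $x_r=0$ and $v$ for $x_r=1$, with $|u|\le|v|$. Then $u$ is small, hence standard, and $w=u+v\in C(a,b)$. If $w=0$, then $f$ is standard. Otherwise $|w|\le|f|$, so $w$ is standard, and
$$e(u,w)=|f|-|w|<M/4\le|u|/2.$$
By Lemma~\ref{zeroslice}, each coordinate of $u$ and $w$ is uniform or has a zero slice. So they have no factor $\Delta_3$. Lemma~\ref{half} gives $f=(\delta_0(x_r)1_F-\delta_1(x_r)1_{F'})\cdot p$, which is standard.
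\end{proof}

\begin{corollary}\label{bzero}
Let $q\ge2$, $f\in C(a,0)$ and $0<|f|<\frac54\,2^a$. Then $f$ is equivalent to a product of $a$ dipoles and functions $\delta_k$. In particular, Theorem~\ref{main} holds for $q=2$.
\end{corollary}
\begin{proof}
Extend $f$ by zero to an alphabet with at least five symbols. The face sums show that it stays in $C(a,0)$, and Theorem~\ref{five} applies. For $q=2$ this covers the case $i\ge n-j$. The other case follows because multiplication by $(-1)^{x_1+\dots+x_n}$ maps $U_l(n,2)$ to $U_{n-l}(n,2)$.
\end{proof}

\section{Case $q=3$}

For this alphabet we need to sharpen Lemma~\ref{box}.

\begin{lemma}\label{ternary}
Let $q=3$ and $g\in C(a,b)$.
\begin{enumerate}
\item If $g$ does not vanish on $\{1,2\}^2\times\Sigma^{n-2}$, then it has at least $\mu_2(a,b)/3$ nonzeros outside $S(\Delta_2)\times\Sigma^{n-2}$.
\item If $g$ does not vanish outside $S(\Delta_3)\times\Sigma^{n-3}$, then it has at least $\mu_2(a,b)/3$ nonzeros there.
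\end{enumerate}
\end{lemma}
\begin{proof}
Measure sizes in units of $\mu_2(a,b)$. A function has \emph{type} $(\alpha,\beta)$ if it lies in $C(a-\alpha,b-\beta)$. If it is nonzero, its size is at least $(2/3)^\alpha(3/8)^\beta$.

1. Let $g_{kl}$ be the cells. The function $g_{11}-g_{12}-g_{21}+g_{22}$ has type $(2,0)$, which gives $\frac49$ unless it is zero. Suppose it is zero and the four cells are not all equal. Then, say, $g_{11}-g_{12}=g_{21}-g_{22}\ne0$. This has type $(2,1)$ and gives $2\cdot\frac16$.

Now let all four cells equal $A\ne0$, so $|A|\ge\frac1{16}$. If $g_{00}\ne A$, we get $3|A|+|g_{00}-A|\ge\frac3{16}+\frac16>\frac13$. If $g_{00}=A$, then $-3A=\sum_lg_{0l}+\sum_kg_{k0}-\sum_{k,l}g_{kl}$ has type $(1,2)$, and $5|A|\ge\frac{15}{32}$.

2. Call the $21$ points outside $S(\Delta_3)$, and their cells, \emph{outer}. They form the union of three boxes $\{k,l\}^3$, which overlap only in the points $kkk$. Each outer point lies on an \emph{outer line}, obtained by giving the same value to two coordinates. The sum of the cells on a line lies in $C(a-2,0)$.

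Let $N$ be the number of nonzero outer cells. Let $\beta\in\{0,1,2,3\}$ be the least number such that all outer cells have type $(3,\beta)$. If $\beta\ge1$, apply to all cells a linear functional that depends only on the component of level $n-3-b+\beta$ and is nonzero on some outer cell. We get a function $T\in U_{[0,3-\beta]}(3,3)$ that is nonzero at some outer point.

\textbf{Case $\beta=0$.} Two nonzero cells give $\frac{16}{27}$. A single one equals a line sum, so it has type $(2,0)$ and gives $\frac49$.

\textbf{Case $\beta=1$.} Three cells give $\frac39$. The alternating sum of $T$ over each box is zero. So if $N<3$, there are two nonzero cells, and they belong to the same boxes. Then they are not on a common outer line. Both have type $(2,1)$ and together they give $\frac26$.

\textbf{Case $\beta=2$.} Eight cells give $\frac8{24}$. On each box $T$ is affine, so it has no nonzeros or at least four. If $N\le7$, then $T$ vanishes on one box, say $\{0,1\}^3$. So $T=\sum_rc_r\delta_2(x_r)$ with, say, $c_1\ne0$. The other two boxes contain at least seven nonzeros of $T$. Thus $N=7$ and all cells in $\{0,1\}^3$ are zero. The nonzero cells $200$ and $211$ are line sums and have type $(2,2)$. The total is at least $\frac2{16}+\frac5{24}=\frac13$.

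\textbf{Case $\beta=3$.} Here $T$ is constant and $N=21$. If two outer cells differ, their difference has type $(3,2)$, and we get $\frac{19}{64}+\frac1{24}>\frac13$. Otherwise each of them is a third of a line sum, and we get $21\cdot\frac3{128}>\frac13$.
\end{proof}

\begin{theorem}\label{thr}
For $q=3$, every small function is standard.
\end{theorem}
\begin{proof}
By Theorem~\ref{uni} and Corollary~\ref{bzero}, $f$ is not uniform and $b\ge1$.

\textbf{Case $a\le2b$.} Let $\mu=\mu_1$ if $a\le b$, and $\mu=\mu_2$ otherwise. Put $m=\mu(a-1,b-1)=M/4$. Take a nonuniform coordinate $r$, with distinct slices ordered so that $|f_0|\le|f_1|\le|f_2|$. Put $g=f_0$ and $u=f_0-f_1$. Then
$$|u|+e(g,u)\le\tfrac23|f|<\tfrac56M\le\tfrac54\mu(a-1,b).$$
So $u$ is standard, and its factors are among $\delta_k,\Delta_1,\Delta_2,\Delta_3$. If $a\le b$, its $\mu_1$-ratio is below $\frac{10}9$. In that case it has no factor $\Delta_3$, and it has a factor $\Delta_1$ because $a(u)<b(u)$.

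Suppose that $u$ has no factor $\Delta_1$. Then $\mu=\mu_2$, $|u|=\frac23M$, $e(g,u)<|u|/4$ and $\out(g,u)<m/3$. Lemmas~\ref{box} and~\ref{ternary} give $S(g)\subseteq S^+(u)$.

Suppose that $u$ has a factor $\Delta_1$. Then $|u|\ge\frac34M$, $e(g,u)<|u|/9$ and $\out(g,u)<m/6$. The same lemmas give $S(g)\subseteq S^+(u)$. For a factor $\Delta_2$, the central cell satisfies
$$g_{00}=g_{00}-g_{11}=\sum_lg_{0l}+\sum_kg_{k0}-\sum_{k,l}g_{kl}.$$
So it lies in $C(a-2,b-2)$, and it is zero or has size at least $m/4$. Hence $S(g)\subseteq S(u)$.

In both situations Lemmas~\ref{inside} and~\ref{values} apply. Two nonconstant $\varphi_k$ would give $\pi\ge\frac14$ in the first situation and $\pi\ge\frac19$ in the second. So $\varphi$ is $\{0,1\}$-valued and depends on at most one factor $h$. If $\varphi$ is constant, then $f$ has a zero slice and $|f|\ge2\mu(a-1,b)\ge\frac43M$. Otherwise there is a standard $P\in C(a,b)$ with slices $f_0,f_1,P_2$, where $|P_2|\le|u|/2$. For $h=\Delta_2$ this is (P), and for $h=\Delta_1$ we take $P$ equivalent to $\Delta_2\cdot(u/h)$. Then $|f-P|\le|f|-|u|/2<M$, so $f=P$.

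\textbf{Case $a>2b$.} Now $M=\mu_3(a,b)$. The small functions that arise below have $\mu_3$-ratio less than $\frac54$. So they are products of $\delta_k$, dipoles and $\Delta_3$, whose coordinates use one, two and three symbols, respectively.

Suppose first that some coordinate has a zero slice. As in Theorem~\ref{five}, the smaller nonzero slice $u$ and the sum $w\ne0$ of the slices are standard, and $\out(u,w)<|u|/4$. Both have $b$ factors $\Delta_3$. In a coordinate of such a factor of $u$ every symbol has frequency $\frac13$, so $w$ uses all three symbols there. Hence the factors $\Delta_3$ of $u$ and of $w$ occupy the same $3b$ coordinates.

In two coordinates of one factor $\Delta_3$ of $w$, the set $S(w)$ avoids a perfect matching of pairs of symbols. At least a third of $S(u)$ lies over this matching, unless the two coordinates belong to one factor of $u$ that avoids the same matching. So $u$ and $w$ have the same factors $\Delta_3$, and $f$ is decomposable.

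Therefore $f$ has no zero slices, and every slice has size at least $M/3$. Fix a coordinate $r$, with smallest slice $f_0$. This slice is standard and has $a-2b+1\ge2$ dipoles. Choose coordinates $s,s'$ in two different dipoles, and rename symbols so that $f_0$ uses $1$ and $2$ in both. Let $f_{kl}$ and $f_{kll'}$ be the cells in the coordinates $(r,s)$ and $(r,s,s')$. Write $\equiv$ for congruence modulo $C(0,b)$. We use the following fact.
\begin{itemize}
\item[$(*)$] If $v$ is standard with $b(v)=b-1$, then its three slices in a coordinate of a dipole are pairwise incongruent.
\end{itemize}
Indeed, each difference of two slices is $v$ with the dipole replaced by a nonzero function with at most two nonzeros, and such a function has $b=0$.

Since $f_{00}=0$, all $f_{kl}$ lie in $C(a-2,b-1)$. Nonzero ones have size at least $M/6$, so at least two of the nine are zero. Since $f_{kl}-f_{kl'}\equiv f_{0l}-f_{0l'}$, fact $(*)$ shows that each $f_k$ has at most one zero cell. If $f_{10}=0$, then $f_{20}\in C(a-1,b-1)$, and $f_2$ is a sum of two nonzero functions from $C(a-1,b-1)$ with disjoint supports. This gives $|f|\ge\frac43M$. The same holds if $f_{20}=0$. So $f_{kl}=0$ for some $k,l\in\{1,2\}$. Similarly $f_{k'}$ vanishes on $x_{s'}=l'$ for some $k',l'\in\{1,2\}$.

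Let $L_{xyz}$ be the component of level $a-3$ of $f_{xyz}$. The array $L$ has zero sums along all lines, and $L_{0yz}\ne0$ exactly for $y,z\in\{1,2\}$. The line $(*,l,l')$ shows that $k=k'$ for every choice above. So we may assume that $k=k'=l=l'=1$, and that $f_{00}$ and $f_{11}$ are the only zero cells in the coordinates $(r,s)$.

The slices $f_1$ and $f|_{x_s=1}$ now have size less than $\frac54M-\frac56M=\frac54\cdot\frac M3$, so they are standard. In $f|_{x_s=1}$ the coordinate $r$ belongs to a dipole, and the slice $x_r=0$ uses exactly the symbols $1,2$ in $s'$. Hence $s'$ belongs to another dipole, and $f_{210}=0$. The cells of $f_0$ lie in $C(0,b-1)$, and so do the differences of two cells of $f_k-f_0$. As each $f_k$ has a zero cell in $(s,s')$, all $f_{xyz}$ lie in $C(a-3,b-1)$. Nonzero ones have size at least $M/12$, so there are at most $14$ of them.

The alternating sum of the cells over a $2\times2\times2$ box is congruent to $0$. The boxes $\{0,1\}^3$ and $\{0,1\}^2\times\{1,2\}$, together with $(*)$, give
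$$f_{100}\equiv f_{011}\not\equiv0,\qquad f_{102}\equiv f_{012}-f_{011}\not\equiv0.$$
So $s$ and $s'$ lie in different dipoles of $f_1$, and $L_{1yz}\ne0$ exactly for $y,z\in\{0,2\}$. By the line sums, $L_{2yz}\neq 0$ for six pairs $(y,z)\ne(2,2)$. We have found $14$ nonzero cells, so $f_{222}=0$. Hence $L_{011}+L_{100}=L_{022}+L_{122}=0$.

It follows that $\delta_0\cdot f_{011}+\delta_1\cdot f_{100}$, a function of $n-2$ variables, lies in $C(a-2,b-1)$. It has size $M/6$, so it is standard, and its first coordinate belongs to a dipole. Since $f_{011}\equiv f_{100}$, this contradicts $(*)$.
\end{proof}

\section{Case $q=4$}

\begin{theorem}\label{four}
Let $q=4$. A small function $f$ is standard if $a(f)\le b(f)$, or $b(f)=0$, or $|f|<\frac{19}{18}M(a(f),b(f))$.
\end{theorem}
\begin{proof}
By Theorem~\ref{uni} and Corollary~\ref{bzero}, $f$ has a nonuniform coordinate and $b\ge1$. If $a\le b$, then $|f|\ge2M(a-1,b)=\frac43M$. So $a>b$. Measure sizes in units of $M/12$. Then $|f|<\frac{38}3$, and nonzero functions from $C(a-1,b)$ have size at least $6$.

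A standard function $v$ with $\mu_2$-ratio below $\frac{19}{18}$ is a product of $\delta_k$, dipoles, $\Delta_2$, $\Delta_3$ and $\Delta_4$. If $b(v)\ge1$, the complement of $S(v)$ is a union of sets of the form $(x_r,x_s)\in X$ with $|X|\ge3$. If a function does not vanish on such a set, then either all these cells are nonzero or one of them equals the difference of two cells. So a function from $C(a-1,b-1)$ has size $0$ or at least $\frac16$ outside $S(v)$. For a function from $C(a-1,b)$ this size is $0$ or at least $\frac12$. We draw two conclusions.

\begin{itemize}
\item[(A)] Let $u\in C(a-1,b)$ and $0\ne w\in C(a,b)$ have $n-1$ variables, and let $|u|+|w-u|<\frac{38}3$. Then $w$ is standard and $\out(u,w)<\frac13$. So $S(u)\subseteq S(w)$. By Lemma~\ref{inside}(1), the product of the determinants of $w$ divides $u$.
\item[(B)] Let $f_k\ne f_l$ be slices with $|f_k|\le|f_l|$ and $|f_k|+|f_l|<\frac{19}3$. Then $u=f_k-f_l$ is standard and $e(f_k,u)<\frac13$, so $S(f_k)\subseteq S(u)$. Lemma~\ref{values} applies with $\pi<\frac1{18}$, whereas two nonconstant summands would give $\pi\ge\frac19$. Hence $(|f_k|,|f_l|)$ is $(0,6)$, or $(2,4)$ with a factor $\Delta_2$ split as in (P), or $(3,3)$ with a factor $\Delta_3$ split as in Lemma~\ref{values}.
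\end{itemize}

In a nonuniform coordinate, let $f_0$ be a smallest slice, and let $f_1$ be a smallest slice different from $f_0$. Let the other two satisfy $|f_2|\le|f_3|$. Then $|f_0|+|f_1|\le|f|/2$, so (B) applies, and $|f_2|<\frac{10}3$.

\textbf{Case $|f_0|=0$.} There are exactly two nonzero slices. If their sum is zero, $f$ is decomposable. If not, $f$ is decomposable by (A).

\textbf{Case $|f_0|=2$.} We have $|f_2-f_0|<6$, so $f_2=f_0$. By (P), some standard $P\in C(a,b)$ has slices $f_0,f_1,f_2$ and a last slice of size $4$. Then $|f-P|<\frac{14}3+4<12$, so $f=P$.

\textbf{Case $|f_0|=3$.} Here $|f_3|<\frac{11}3$. After renaming symbols, $f_0=H\cdot p$, where $H$ is the sign function on the permutations of $(0,1,2)$. Let $H^k$ be obtained from $H$ by replacing the symbol $k$ with $3$. The function with slices $f_0$ and $-H^k\cdot p$, $k=0,1,2$, is equivalent to $\Delta_4\cdot p$. Call it $P$, and order its slices so that $P_0=f_0$ and $P_1=f_1$.

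We claim that $f_2$ is a slice of $P$. If $f_2\ne f_0$, then (B) applies to $f_0,f_2$. The factor being split occupies the coordinates in which $f_0$ uses exactly three symbols, that is, those of $H$. Its second half is obtained from $H$ by replacing one symbol in each coordinate with $3$. No point of $S(H)$ contains two of the replaced symbols, so these three symbols are equal. This proves the claim.

If $f_2\in\{P_2,P_3\}$, we may assume that $f_2=P_2$. Then $|f-P|<12$ and $f=P$. Otherwise, say, $f_2=P_0$. The function $f-P$ has two zero slices and the slices $u=P_0-P_2$ and $v=f_3-P_3$. Here $|u|=6$, $|v|<\frac{20}3$ and $w=u+v\in C(a,b)$. So $v\ne0$, and hence $|v|\ge6$.

If $w\ne0$, then by (A) the determinants of $w$ and of $u$ have the same product up to a constant, since both products occupy the coordinates in which $u$ uses four symbols. So in any case $v$, like $u$, vanishes on $S(P_3)$. Then $|f_3|=|v|+|P_3|\ge9$, a contradiction.
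\end{proof}

\section{The second smallest support}

\begin{theorem}\label{second}
Let $q\ge5$, $0\le i\le j\le n$ and $j\ge1$. The second smallest size of the support of a nonzero function from $U_{[i,j]}(n,q)$ is $\kappa\,M(i,n-j)$, where
$$\kappa=\begin{cases}
2,&i=0,\ j=n;\\
2(q-1)/q,&i=0,\ j<n;\\
3/2,&i\in\{1,n\},\ j=n;\\
5/4,&1<i<n,\ j=n;\\
(q+1)/q,&0<i<j,\ i+j<n;\\
9/8,&q=5,\ j<n<i+j;\\
q/(q-1),&\text{otherwise.}
\end{cases}$$
\end{theorem}
\begin{proof}
Put $a=i$ and $b=n-j$. In the constructions, unused coordinates are filled with factors $\delta_0$. The cases $b=0$, $a\le1$ are clear. For $a=0<b$ use Lemma~\ref{azero} and $\Delta_2\cdot\Delta_1^{b-1}$.

Let $a=n$. If every coordinate has two nonzero slices, $f$ is a product of dipoles. Otherwise $|f|\ge3\cdot2^{n-1}$, with equality for the product of $\delta_0+\delta_1-2\delta_2$ and $n-1$ dipoles. For $b=0$ and $1<a<n$ use Corollary~\ref{bzero} and Remark 1 below.

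Let $a,b\ge1$. Then $\kappa\le\frac54$, so by Theorem~\ref{main} it suffices to find the least ratio greater than $1$ among standard functions. Some minimum function has a factor $\Delta_2$. Replacing it by $(\delta_0-\delta_1)\cdot\Delta_1$ gives the ratio $q/t$.

If $a\ge b$, the table for $\mu_2$ shows that only $\Delta_3$ with $q=5$ can give less, namely $\frac98$. For $a>b$ this is attained by $\Delta_3\cdot\Delta_2^{b-1}\cdot(\delta_0-\delta_1)^{a-b-1}$. For $a\le b$ the factor $\Delta_3$ is excluded by its $\mu_1$-ratio.

If $a<b$, the only other factors with $\mu_1$-ratio between $1$ and $q/t$ are differences of intersecting faces of dimension $k\ge2$. Such a factor is not an eigenfunction, so it requires $i<j$. The least ratio, $(q+1)/q$, occurs for $k=2$. It is attained by $(1_{00**}-1_{**00})\cdot\Delta_2^{a-1}\cdot\Delta_1^{b-a-1}$.
\end{proof}

\section{Discussion}

All nonzero values of a standard function have the same absolute value. This makes it easy to see that the following functions are not standard.

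\textbf{Remark 1.} The constant $\frac54$ cannot be increased for any $q\ge2$. The function
$$h=1_{100}+1_{010}+1_{001}-1_{111}-2\cdot1_{000}$$
lies in $C(2,0)$. Let $i<j$, and put $a=i$ and $b=n-j$. Suppose that $a\ge b+2$, or $a\ge2b+2$ if $q=3$. The product of $h$ and a minimum function from $C(a-2,b)$ in $n-3$ variables lies in $U_{[i,j]}(n,q)$. It has exactly $\frac54M(a,b)$ nonzeros.

\textbf{Remark 2.} No larger constant independent of $q$ is possible for $i+j\le n$ either. Let $F_0=0*$ and $F_1=*0$. The function
$$\sum_{x\in\{0,1\}^3}h(x)\,1_{F_{x_1}}\cdot1_{F_{x_2}}\cdot1_{F_{x_3}}$$
lies in $U_{[2,3]}(6,q)$. It has $5t^3+12t^2=\bigl(\frac54+\frac7{4q}\bigr)M(2,3)$ nonzeros.

\textbf{Remark 3.} For $q=4$ and $j<n<i+j$ we have proved only that the best constant lies between $\frac{19}{18}$ and $\frac54$. We conjecture that it is $\frac54$. The examples above require $i<j$, so it is also natural to ask for the best constant for a single eigenspace.

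\end{document}
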